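\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}
\newenvironment{proof}{{\noindent \sc Proof:}}{\hfill $\Qed$\medskip}

\begin{document}

\begin{center}
{\bf\large ON HALF-ARC-TRANSITIVE METACIRCULANTS\\ OF ARBITRARY VALENCY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
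A weak $(m,n)$-metacirculant is of {\em Class~I} if the $m$ orbits of its semiregular automorphism are independent sets arranged in a cycle. Consecutive orbits are then joined according to the sets $S, rS, r^2S,\ldots$ for some $S\subseteq\ZZ_n$ and $r\in\ZZ_n^*$. The half-arc-transitive graphs of this class are known in valency four. Here the restriction on the valency is removed. We prove that for $n$ odd and $m\notin\{3,4,6,8\}$ an edge-transitive graph of Class~I, with consecutive orbits inducing connected graphs, is half-arc-transitive if and only if $r^2S$ is not a translate of $S$, and that it is then tightly attached. We then classify completely, in all valencies, the half-arc-transitive graphs of square-free order that admit a solvable vertex- and edge-transitive group. They are lexicographic products of explicit metacirculants with edgeless graphs. Two families of parameters must be excluded, one coming from the line graph of the Heawood graph and one from the Perkel graph.
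\end{abstract}
\hrule\medskip

\section{Introductory and historic remarks}
\label{sec:intro}

All graphs in this paper are finite, simple and connected, and permutations act on the right. A graph is {\em half-arc-transitive} if its automorphism group is transitive on vertices and on edges, but not on arcs. Tutte observed that such a graph has even valency, and Bouwer \cite{B70} showed that every even valency greater than two occurs. It is easy to produce graphs on which some group acts half-arc-transitively. The difficulty is to decide whether the graph has further automorphisms that make it arc-transitive.

The metacirculants of Alspach and Parsons \cite{AP82} have been the main testing ground for this problem, and most of what is known concerns valency four. Maru\v si\v c \cite{DM98} classified the quartic tightly attached half-arc-transitive graphs of odd radius, and \v Sparl \cite{Sp08} those of even radius. Maru\v si\v c and \v Sparl \cite{MS08} divided the quartic half-arc-transitive weak metacirculants into four classes and proved that Class~I consists of the tightly attached graphs. Quartic edge-transitive metacirculants of odd order are treated in \cite{Song}.

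For higher valencies the results known to us restrict the order severely, or bound the valency in terms of its prime divisors. Half-arc-transitive graphs of order $3p$ and $pq$ were studied by Alspach and Xu \cite{AX94} and by Wang \cite{Wa94}. Li and Sim \cite{LiS01} dealt with metacirculants of order a power of an odd prime $p$ and valency less than $2p$, and Li, Pan, Song and Wang \cite{LPSW} with Cayley graphs of small valency on Frobenius groups. For general square-free order, Li, Lu and Wang settled valency four \cite{LLW4} and gave a reduction theorem for bounded valency \cite{LLW}.

We prove two theorems in which the valency is arbitrary. Theorem~\ref{the:I} decides half-arc-transitivity for all edge-transitive $(m,n)$-metacirculants of Class~I with $n$ odd and $m\notin\{3,4,6,8\}$. No assumption is made on the automorphism group, which may be nonsolvable. For these values of $m$ and $n$ the theorem contains both the criterion of \cite{DM98} and the theorem on Class~I in \cite{MS08}. Theorem~\ref{the:sf} lists all half-arc-transitive graphs of square-free order with a solvable vertex- and edge-transitive group, with no restriction on the valency or on the number of prime factors. We do not classify all half-arc-transitive metacirculants; what remains open is stated in Section~\ref{sec:concl}.

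The proofs in \cite{DM98,MS08} rest on listing the $8$-cycles of the graph, which is not possible when the valency is unbounded. We keep the generic $8$-cycles of those papers, but use them as linear relations. A short Fourier argument shows that a divergence-free flow which sums to zero along them is invariant under the semiregular automorphism. This recovers the cyclic arrangement of the orbits from the graph. Automorphisms that reverse this arrangement are then handled by a Frattini argument, modelled on the classification of arc-transitive circulants by Kov\'acs \cite{Kov} and Li \cite{Li05}. That step, and the treatment of $m\in\{3,6\}$, depend on the classification of finite simple groups.

Section~\ref{sec:def} contains definitions and the graphs that appear in the classification. The flow argument is given in Section~\ref{sec:layers}. Theorem~\ref{the:I} is proved in Section~\ref{sec:I} and Theorem~\ref{the:sf} in Section~\ref{sec:sf}.

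\section{Definitions and examples}
\label{sec:def}

Two vertices are {\em twins} if they have the same neighbors. A vertex-transitive graph $X$ is a lexicographic product $Y[\overline K_b]$ with $Y$ twin-free, and $\Aut X=\Sym(b)\wr\Aut Y$. Thus $X$ is edge-transitive or arc-transitive exactly when $Y$ is. For a group $G$ we write $F(G)$ for its Fitting subgroup. A {\em component} of $G$ is a subnormal quasisimple subgroup. Distinct components commute with each other and with $F(G)$, and the product of $F(G)$ and all components contains its own centralizer \cite{Asch}.

Following \cite{MS08}, a graph $X$ is a {\em weak $(m,n)$-metacirculant} if it has an automorphism $\rho$ with $m$ orbits, all of length $n$, and an automorphism $\sigma$ that permutes these orbits cyclically and satisfies $\sigma^{-1}\rho\sigma=\rho^r$ for some $r\in\ZZ_n^*$. We write $C=\la\rho\ra$ and call the orbits of $C$ the {\em layers}. We say that $X$ is of {\em Class~I} if $m\ge3$, the layers are independent sets, and the quotient graph on the layers is a cycle. Number the layers $V_i$, $i\in\ZZ_m$, along this cycle. Replacing $\sigma$ by a power, we may assume that $V_i\sigma=V_{i+1}$. Fix $v\in V_0$ and put $u_i^x=v\sigma^i\rho^x$ for $i\in\ZZ$ and $x\in\ZZ_n$. Then for some $S\subseteq\ZZ_n$ the edges are given by
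\begin{equation}\label{eq:adj}
u_i^x\sim u_{i+1}^{x+r^is},\qquad s\in S .
\end{equation}

The elements $\rho^{s-s'}$, where $s,s'\in S$, generate a subgroup whose orbits again form a cycle, and $\sigma\rho^s$ rotates this cycle by one step. Passing to this subgroup, we make it part of the definition of Class~I that
\[
S-S\ \mbox{ generates }\ \ZZ_n ,
\]
that is, the bipartite graphs $[V_i,V_{i+1}]$ are connected. This replaces $n$ by a divisor and $m$ by a multiple; we allow $n=1$. The set $S$ is {\em aperiodic} if $S+d\ne S$ for all $d\neq0$. If $m\ne4$, then the twins of $u_i^x$ are the vertices $u_i^{x+d}$ with $S+d=S$. So the twin-free quotient of $X$ is a graph of Class~I with the same $m$ and an aperiodic set.

Let $\omega$ be the function that is $1$ on the arcs from $V_i$ to $V_{i+1}$ and $-1$ on their reverses. An automorphism $g$ {\em reverses} $\omega$ if $\omega^g=-\omega$. If $X$ is edge-transitive and $\Aut X$ preserves $\omega$, then $X$ is half-arc-transitive and its alternets \cite{Wil} are the graphs $[V_i,V_{i+1}]$. We then call $X$ {\em tightly attached}. In valency four this is the usual notion.

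\begin{example}\label{ex:M}\rm
Let $m\ge3$ and $n=n_0n_1$, where $n_0$ and $n_1>1$ are odd and $mn$ is square-free. Identify $\ZZ_n$ with $\ZZ_{n_0}\times\ZZ_{n_1}$. Let $K\le\ZZ_{n_1}^*$ be nontrivial modulo each prime divisor of $n_1$, and let $c\colon K\to\ZZ_{n_0}$ be a surjective homomorphism. Let $r=(r_0,r_1)\in\ZZ_n^*$ satisfy
\[
1+r_0+\cdots+r_0^{m-1}=0\qquad\mbox{and}\qquad r_1^m\in\ker c .
\]
Put $S=\{(c(k),k)\ |\ k\in K\}$. Then $r^mS=S$, so (\ref{eq:adj}) defines a graph $\M(m,r,K,c)$ on the vertices $u_i^x$, $i\in\ZZ_m$, $x\in\ZZ_n$. It is a metacirculant of Class~I and valency $2|K|$, and $S$ is aperiodic. For $k\in K$ the map
\[
\mu_k\colon\ u_i^{(y,x)}\mapsto u_i^{(y+(1+r_0+\cdots+r_0^{i-1})c(k),\ kx)}
\]
is an automorphism. The group $G=\la\rho,\sigma,\mu_k\ |\ k\in K\ra$ is vertex- and edge-transitive, $G/C$ is abelian, and we identify $G_v$ with $K$. We note that
\begin{equation}\label{eq:transl}
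r^2S \mbox{ is a translate of } S\quad\Longleftrightarrow\quad r_0^2=1\ \mbox{ and }\ r_1^2\in K .
\end{equation}
Indeed, if $r_1^2K=K+x$, then $K+x$ is invariant under multiplication by $K$. So $K+(k-1)x=K$ for all $k\in K$, which forces $x=0$ because $K$ consists of units. The rest is immediate.

For $n_0=1$ and $K=\{\pm1\}$ we obtain the graphs $\mathcal X_o(m,n;r)$ of \cite{DM98,MS08}. The graphs with $n_0>1$ have valency at least six.
\end{example}

\begin{example}\label{ex:exc}\rm
Let $m=3$ and $n=n_1=p$. If $p=7$, $|K|=2$ and $r$ has order $3$, then the above graph is the line graph of the Heawood graph. Its automorphism group contains $T=\PSL_2(7)\ge\la\rho,\sigma\ra$. The group $T$ has two orbits on edges, distinguished by the quadratic character of the difference $r^is$ in (\ref{eq:adj}), and $T_v$ interchanges the two edges of each orbit at $v$. If $p=19$, $|K|=3$ and $r$ has order $9$, then the graph is the Perkel graph, on which $T=\PSL_2(19)$ is arc-transitive \cite[Section~13.3]{BCN}. These two exceptions already appear in \cite{AX94}.

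Call the parameters of Example~\ref{ex:M} {\em exceptional} if $m\in\{3,6\}$, $r_0=-1$, $n_1=pn'$, and the coset $r_1K$ contains an element $s\equiv-1\pmod{n'}$ such that
\[
(p,\ |K \bmod p|,\ \mbox{order of } s \bmod p)=(7,2,3)\ \mbox{ or }\ (19,3,9).
\]
We show that $\M(m,r,K,c)$ is then arc-transitive. The element $s^6$ lies in $K$ and has order dividing $3$, so $c(s^6)=0=c(r_1^6)$. As $n_0$ is prime to $6$, we get $c(s/r_1)=0$, and we may assume that $r_1=s$. Thus $r\equiv-1 \pmod{n/p}$. Reducing $i$ modulo $3$ and $x$ modulo $p$ maps the graph onto one of the two graphs above, say $\hat X$. For an edge $e$ of $\hat X$ from layer $i$ to layer $i+1$, let $Z_e\subseteq\ZZ_{n/p}$ consist of the pairs $(c(k),k\bmod n')$ for which $s^ik \bmod p$ is the difference on $e$. The set $Z_e$ depends only on the $T$-orbit of $e$; for $p=19$ this is because $s^6\in K$.

If $m=6$, then each bipartition set is $V(\hat X)\times\ZZ_{n/p}$. An even vertex $(\hat u,y)$ is adjacent to an odd vertex $(\hat w,y')$ precisely when $\hat u\hat w$ is an edge and $y'-y\in Z_{\hat u\hat w}$. If $m=3$, then $s^3\in K$ gives $Z_e=-Z_e$, and the same description holds without the parities. In both cases $T$ acts on the graph through the first coordinate, and $T_v$ maps a neighbor of $v$ in $V_1$ to one in $V_{-1}$. So the graph is arc-transitive. For $p=7$ and $K=\{\pm1\}$ these are exceptional graphs of \cite{DM98}.
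\end{example}

We need two consequences of the classification of finite simple groups. Part (i) is in \cite{Jones}. Part (ii) can be read off from the classification of primitive groups with a transitive metacyclic subgroup \cite[Theorem~1.1]{LPX}, or from \cite[Theorem~1.1]{LX}.

\begin{proposition}\label{pro:cfsg}
Let $H$ be a nonsolvable primitive group of odd degree $a$ with socle $T$.
\begin{enumerate}
\item[(i)] If $H$ contains an $a$-cycle, then $T$ is $A_a$, or $\PSL_e(q)$ acting on points or hyperplanes, or $(T,a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$ or $(M_{23},23)$. If $T=\PSL_e(q)$ and $(e,q)\ne(2,8)$, then the cycle generates a Singer subgroup of $\PGL_e(q)$.
\item[(ii)] If $a$ is square-free and $H$ has a transitive metacyclic subgroup with a cyclic normal subgroup having three orbits, then $H$ is $2$-transitive or $(T,a)$ is $(A_7,21)$, $(\PSL_2(7),21)$ or $(\PSL_2(19),57)$.
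\end{enumerate}
\end{proposition}

In (i) the odd number $a$ is determined by the abstract group $T$, and the group generated by the cycle is self-centralizing in $\Aut T$.

\section{The layers}
\label{sec:layers}

In this section we show that the layers of a graph of Class~I are almost determined by the graph. A {\em flow} is a complex function $\varphi$ on the arcs which changes sign when an arc is reversed, and sums to zero over the arcs leaving each vertex. For a walk $W$ we let $\varphi(W)$ be the sum of $\varphi$ over its arcs.

\begin{lemma}\label{le:flow}
Let $X$ be of Class~I, and let $\varphi$ be a flow with $\varphi(W)=0$ for every closed walk $W$ of length $8$. Then $\varphi$ is invariant under $C$.
\end{lemma}

\begin{proof}
The flows with this property form a $C$-invariant vector space. It therefore suffices to show that $\varphi=0$ if $\varphi(W\rho^x)=\chi(x)\varphi(W)$ for all walks $W$, where $\chi$ is a nontrivial character of $\ZZ_n$.

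Call a walk of length $2$ a {\em return} if its ends lie in the same layer. Fix $i$ with $0\le i<m$, and let $W$ and $W'$ be returns from $u_i^0$ to $u_i^\alpha$ and to $u_i^\beta$. Traversing $W$, then $W'\rho^\alpha$, then $W\rho^\beta$ backwards and then $W'$ backwards, we obtain a closed walk of length $8$. Hence
\[
(\chi(\beta)-1)\,\varphi(W)=(\chi(\alpha)-1)\,\varphi(W').
\]
Since $S-S$ generates $\ZZ_n$, we can choose $W'$ with $\chi(\beta)\ne1$. So there is a constant $h_i$ such that $\varphi(W)=h_i(\chi(\alpha)-1)$ for every such $W$.

Put $h(u_i^x)=h_i\chi(x)$ and $\psi(u,w)=\varphi(u,w)-h(w)+h(u)$. Then $\psi$ vanishes on all returns. Two edges of $[V_i,V_{i+1}]$ with a common end form a return, and this graph is connected. So $\psi$ is constant on the arcs from $V_i$ to $V_{i+1}$. As $\rho$ multiplies $\psi$ by $\chi(1)\ne1$, we get $\psi=0$. Thus $\varphi(u,w)=h(w)-h(u)$. Since $\varphi$ is a flow, $h$ is harmonic on a finite connected graph. Hence $h$ is constant and $\varphi=0$.
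\end{proof}

\begin{proposition}\label{pro:layers}
Let $X$ be an edge-transitive graph of Class~I with $n$ odd and $m\notin\{3,4,6,8\}$. Let $B$ be the group of automorphisms that fix every set $V_ig$, $g\in\Aut X$. If $\Aut X$ does not preserve $\omega$, then some automorphism reverses $\omega$, and every such automorphism $\tau$ satisfies $C^\tau\le CB$.
\end{proposition}

\begin{proof}
If all images of $\omega$ are $\pm\omega$, this is clear. Suppose that $\omega'\ne\pm\omega$ is an image of $\omega$, and let $V'_j$, $j\in\ZZ_m$, be the corresponding images of the layers. The function $\omega'$ is a flow. Its sum along a closed walk of length $8$ is even, divisible by $m$ and at most $8$ in absolute value, so it is zero. By Lemma~\ref{le:flow}, $C$ preserves $\omega'$. Hence there is a homomorphism $t\colon\ZZ_n\to\ZZ_m$ with $V'_j\rho^x=V'_{j+t(x)}$. If $t=0$, then $\omega'$ is constant on the arcs from $V_i$ to $V_{i+1}$ for each $i$, and being a flow it equals $\pm\omega$. So $t\ne0$.

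For each $i$ there is a constant $a_i$ such that
\[
\omega'(u_i^x,u_{i+1}^{x+r^is})\equiv a_i+t(r^is)\pmod m\qquad\mbox{for all } s\in S .
\]
As $r^i(S-S)$ generates $\ZZ_n$, both values $\pm1$ occur here, and $t(\ZZ_n)=\la2\ra$. In particular $\la 2\ra$ has odd order, and $\ker t$ is the unique subgroup of $\ZZ_n$ with that index. The set $S$ meets exactly two cosets of $\ker t$, and $t$ sends their difference to $\pm2$. This determines $t$ up to sign. Since $m\ne4$, the map $t$ in turn determines $\omega'$. Therefore $\Aut X$ permutes the set $\{\pm\omega,\pm\omega'\}$.

The product $\omega\omega'$ is a function on the edges which takes both values $\pm1$. By edge-transitivity some automorphism $g$ changes its sign. Then $g$ maps $(\omega,\omega')$ to $(-\omega,\omega')$, $(\omega,-\omega')$ or $\pm(\omega',-\omega)$. Accordingly $g$, a conjugate of $g$, or $g^2$ reverses $\omega$.

Finally, let $\tau$ reverse $\omega$. Then $C^\tau$ fixes each $V_i$ and preserves $\omega'$. Having odd order, it rotates the sets $V'_j$ by elements of $\la2\ra=t(\ZZ_n)$. So $C^\tau\le CB$.
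\end{proof}

\section{Graphs of Class~I}
\label{sec:I}

This section is devoted to the following result.

\begin{theorem}\label{the:I}
Let $X$ be an edge-transitive weak $(m,n)$-metacirculant of Class~I and of any valency, with $n$ odd and $m\notin\{3,4,6,8\}$. Then $X$ is half-arc-transitive if and only if $r^2S$ is not a translate of $S$. In that case $X$ is tightly attached.
\end{theorem}

The two lemmas below hold for all $m\ge3$.

\begin{lemma}\label{le:flip}
Let $X$ be of Class~I with $n$ odd and $S$ aperiodic.
\begin{enumerate}
\item[(i)] If $r^2S$ is a translate of $S$, then some automorphism interchanges two adjacent vertices.
\item[(ii)] If an automorphism normalizes $C$ and reverses $\omega$, then $r^2S$ is a translate of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tilde X$ be the infinite graph defined by (\ref{eq:adj}), with all symbols $u_i^x$, $i\in\ZZ$, regarded as distinct. Then $X=\tilde X/\la\delta\ra$, where $\delta$ is an automorphism that shifts the layers by $m$ and commutes with $\rho$. As $S$ is aperiodic, an automorphism of $\tilde X$ that fixes each layer and commutes with $\rho$ lies in $C$.

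Choose $c_i\in\ZZ_n$ with $c_0=c_1=0$ and $r^iS+c_i-c_{i+1}=r^{-i}S$ for all $i$. Then $\tau\colon u_i^x\mapsto u_{1-i}^{c_i-x}$ is an automorphism of $\tilde X$ that inverts $\rho$. Both $\tau^2$ and $z=\tau\delta\tau\delta$ lie in $C$. Since $\tau^2$ fixes $u_0^0$, it is trivial. Now
\[
z^{-1}=\tau z\tau=\delta\tau\delta\tau=\delta z\delta^{-1}=z ,
\]
so $z=1$ because $n$ is odd. Thus $\tau$ normalizes $\la\delta\ra$ and induces an automorphism of $X$. For $s\in S$, the automorphism $\tau\rho^s$ interchanges $u_0^0$ and $u_1^s$.

(ii) Suppose that the automorphism maps $V_i$ to $V_{j-i}$ and conjugates $\rho$ to $\rho^a$. Then $-ar^iS$ is a translate of $r^{j-i-1}S$ for all $i$. Comparing $i=0$ with $i=1$ gives the result.
\end{proof}

\begin{lemma}\label{le:frat}
Let $X$ be an edge-transitive graph of Class~I with $n$ odd and $S$ aperiodic, and let $A=\Aut X$. Let $B\trianglelefteq A$ fix every layer, and suppose that $B$ contains every automorphism fixing all $B$-orbits. Put $D=B\cap C$. Then $A=B\,N_A(D)$ and $C_B(D)=D$.
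\end{lemma}

\begin{proof}
Let $Y\le B$ be normal in $A$. Its orbits are blocks inside the layers, so they are the orbits of a subgroup $C_Y$ of $D$. In particular $D$ is regular on each $B$-orbit. We observe that
\begin{equation}\label{eq:star}
\mbox{if $Y\ne1$, then no vertex is adjacent to all vertices of a $Y$-orbit.}
\end{equation}
Otherwise two $Y$-orbits would be completely joined. By edge-transitivity this would hold for all adjacent $Y$-orbits, and $S$ would be periodic.

\step{Claim 1:} $F(B)\le D$.

Let $q$ be a prime, and let $Z$ be the largest $q$-subgroup of $D$ that is normal in $A$. Suppose that $O_q(B)\ne Z$. Then $q$ divides $n$, so $q$ is odd.

If a $q$-element $y\in A$ fixes a vertex $u$ and the $Z$-orbit of a neighbor $w$ of $u$, then $y$ fixes $w$. Indeed, $y$ acts on $wZ$ as an affine map of a cyclic group of odd prime power order, with multiplier congruent to $1$ modulo $q$. The cycles of such a map are cosets of subgroups. If $y$ moved $w$, then (\ref{eq:star}) would fail for the subgroup of order $q$ of $Z$. By connectedness, it follows that a $q$-group which contains $Z$ and fixes all $Z$-orbits is equal to $Z$.

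Let $Y_1/Z$ be a minimal normal subgroup of $A/Z$ inside $O_q(B)/Z$. By the above it acts nontrivially on the set of $Z$-orbits. On each of its orbits there it induces a regular elementary abelian group normalized by a regular cyclic group. As $q$ is odd, these orbits have length $q$. So $Z^+=C_{Y_1}$ contains $Z$ with index $q$.

Let $Y$ be the normal closure of $Z^+$ in $A$. It centralizes $Z$, and it induces a group of order $q$ on the $Z$-orbits within each $Y_1$-orbit. The kernel of $Y$ on the set of $Z$-orbits centralizes $Z$, so it is a $q$-group and equals $Z$. Thus $Z$ is central in $Y$ and $Y/Z$ is elementary abelian. Since $q$ is odd, $x\mapsto x^q$ is an endomorphism of $Y$. The vertex stabilizers of $Y$ meet $Z$ trivially, so they lie in its kernel.

By the choice of $Z$ we have $Y\ne Z^+$, so there are an edge $uw$ and $y\in Y_u$ that moves $w$. Then $y$ moves $wZ$, and $yc^{-1}\in Y_w$ for some generator $c$ of $Z^+$. Hence $c^q=1$ and $Z=1$. But now $u$ is adjacent to all of $wY$, contrary to (\ref{eq:star}).

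\step{Claim 2:} Every component $T$ of $B$ is normal in $A$. The group $D$ induces on $T/Z(T)$ a cyclic group $Z_T$ generated by a cycle as in Proposition~\ref{pro:cfsg}(i), and the orders of the groups $Z_T$ are pairwise coprime.

Let $E$ be the product of the components of $B$ and let $\Delta$ be an $E$-orbit. Let $E'$ be the product of a $C_E$-orbit of components that move $\Delta$, and let $E''$ be the product of the other components. The group $E''$ is intransitive on $\Delta$, for otherwise $E'$ would induce a semiregular group of even order on a set of odd size. Choose a partition of $\Delta$ into unions of $E''$-orbits on which $EC_E$ acts primitively, with more than one part. Proposition~\ref{pro:cfsg}(i) applies to this action. So $E'$ is a single component $T$, and the number $a_T$ of parts depends only on $T/Z(T)$.

For two components moving $\Delta$, the group $E$ is transitive on the product of the two partitions. So is the cyclic group $C_E$, and hence the numbers $a_T$ are pairwise coprime. In particular, at most one $A$-conjugate of $T$ moves $\Delta$. If $M$ is the product of these conjugates, then each $M$-orbit is an orbit of one conjugate and is fixed pointwise by the others. By (\ref{eq:star}), adjacent vertices are moved by the same conjugate. So $T\trianglelefteq A$. Finally, $C_E$ induces on $T/Z(T)$ a self-centralizing cyclic group $Z_T$ of order $a_T$. As $D$ is abelian, it induces the same group.

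\step{Claim 3:} For each $g\in A$ and each component $T$, the group $Z_T^g$ is conjugate to $Z_T$ under an element of $B$ that centralizes the other components.

If $a_T$ is a prime and $T/Z(T)$ is $A_5$, $\PSL_2(11)$, $M_{11}$ or $M_{23}$, we use Sylow's theorem in $T$. The Singer subgroups of $\PGL_e(q)$ are conjugate under $\PSL_e(q)$. This leaves $A_a$ with $a\ge7$, and $\PSL_2(8)$ with $a=9$.

Let $\delta$ be a part of the partition from Claim 2, and let $u\in\delta$. The subgroup of $C_E$ fixing all parts centralizes $T$ and is regular on $\delta$. So $T_\delta$ acts on $\delta$ through this subgroup, and $T_\delta/T_u$ is cyclic of odd order.

Suppose that $T_u=T_\delta$. Then all $T$-orbits are isomorphic to one $2$-transitive set of size $a$. The group $\Sym(a)$, acting simultaneously on all of them, has the same orbits on pairs of vertices as $T$. It therefore lies in $B$, and it centralizes $C_A(T)$. Since $T$ is normal, we get $T=A_a$, and $\Sym(a)$ provides the conjugating element.

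For $A_a$ the group $T_\delta$ is perfect, so this is the only case. For $\PSL_2(8)$ we must have $|T_\delta/T_u|=7$, and $C_E$ centralizes the group of order $7$ through which $T_\delta$ acts on $\delta$. As outer automorphisms act nontrivially on $T_\delta/T_u$, the group $Z_T$ consists of inner automorphisms and is a Singer subgroup. This proves Claim 3.

\medskip
Let $F=F(B)$, and consider the natural map $C_B(F)\to\prod_T\Aut(T/Z(T))$. Its kernel is $F$. By Claims 1 and 2, $D$ is the full preimage of $\prod_T Z_T$. Since each $Z_T$ is self-centralizing, $C_B(D)=D$. By Claim 3, every $A$-conjugate of $D$ is a $B$-conjugate, so $A=B\,N_A(D)$.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{the:I}:}
Passing to the twin-free quotient, we may assume that $S$ is aperiodic. If $r^2S$ is a translate of $S$, then $X$ is arc-transitive by Lemma~\ref{le:flip}(i).

Conversely, suppose that $\Aut X$ does not preserve $\omega$, and let $B$ and $\tau$ be as in Proposition~\ref{pro:layers}. By Lemma~\ref{le:frat} we may multiply $\tau$ by an element of $B$ so that it normalizes $D=B\cap C$. Then $C^\tau$ lies in $CB$ and centralizes $D$, so $C^\tau\le C\,C_B(D)=C$. By Lemma~\ref{le:flip}(ii), $r^2S$ is a translate of $S$. Hence if $r^2S$ is not a translate of $S$, then $\Aut X$ preserves $\omega$, and $X$ is half-arc-transitive and tightly attached. \hfill$\Qed$

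\section{Graphs of square-free order}
\label{sec:sf}

We now turn to the classification.

\begin{theorem}\label{the:sf}
For a connected graph $X$ of square-free order the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is half-arc-transitive and has a solvable vertex- and edge-transitive group of automorphisms.
\item[(ii)] $X\cong\M(m,r,K,c)[\overline K_b]$ for some $b\ge1$, where $r_0^2\ne1$ or $r_1^2\notin K$, and the parameters are not exceptional.
\end{enumerate}
\end{theorem}

The first step is a standard observation; compare \cite{LLW}.

\begin{lemma}\label{le:fit}
Let $X$ be twin-free and of square-free order, and let $G\le\Aut X$ be vertex- and edge-transitive. Then every $p$-subgroup $P$ of $\Aut X$ normalized by $G$ is semiregular of order at most $p$. In particular $F(G)$ is cyclic and semiregular.
\end{lemma}

\begin{proof}
If $P\ne1$, then its orbits have length $p$. If $P_u\ne P_w$ for one edge $uw$, then this holds for all edges. Adjacent $P$-orbits are then completely joined, and $X$ has twins. So all the stabilizers $P_u$ coincide and are trivial.
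\end{proof}

\begin{proposition}\label{pro:form}
Let $X$ be a twin-free half-arc-transitive graph of square-free order with a solvable vertex- and edge-transitive group $G$. Then $X$ is one of the graphs $\M(m,r,K,c)$.
\end{proposition}

\begin{proof}
The group $F=F(G)$ is cyclic and self-centralizing, so $C=G'$ lies in $F$ and $K=G_v$ acts faithfully on $F$. As $|F|$ is square-free, $C$ has a complement in $F$. This complement is normal in $G$, hence central, so $K$ acts faithfully on $C$. Put $n=|C|$.

Let $\sigma\in G$ map $v$ to an out-neighbor in a $G$-invariant orientation. Then $G=\la K,\sigma\ra$, so the commutators $[\sigma,k]$ generate $C$. The out-neighbors of $v$ are the vertices $v\sigma[\sigma,k]$. Thus $\sigma$ permutes the $m$ orbits of $C$ cyclically, and (\ref{eq:adj}) holds with $S-S$ generating $\ZZ_n$. If $m\le2$, then $X$ is a circulant or a bipartite graph with $C$ regular on both sides. Such a graph has an automorphism that inverts $C$ and flips an edge. So $m\ge3$, and $n>1$ because $X$ is not a cycle. Write $n=n_0n_1$, where $n_0$ is the order of $C_C(K)$, and regard $K$ as a subgroup of $\ZZ_{n_1}^*$. Then $n_1$ is odd and $n_1>1$.

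Replace $\sigma$ by the power of $\sigma$ that induces the same rotation and whose order involves only primes dividing $m$. As $\gcd(m,n)=1$, the element $\sigma^m$ now fixes a vertex, which we take as $v$. Define $\gamma$ by $u_1^0k=u_1^{\gamma(k)}$. Then
\[
u_i^xk=u_i^{kx+(1+r+\cdots+r^{i-1})\gamma(k)} .
\]
Modulo $n_0$ the map $\gamma$ is a homomorphism $c\colon K\to\ZZ_{n_0}$. It is onto because $S-S$ generates $\ZZ_n$. Taking $i=m$ gives $1+r_0+\cdots+r_0^{m-1}=0$. Since this fails for $r_0\equiv1$ modulo a prime not dividing $m$, the number $n_0$ is odd.

Modulo $n_1$, the abelian group $K$ has exactly one fixed point in each layer. Replace $\sigma$ by $\sigma\rho^{(y,x)}$, where $x$ is the fixed point in $V_1$ and $y$ is chosen so that $S$ contains an element $(0,s)$. Then $\gamma\equiv0\pmod{n_1}$. Moreover, $\sigma^m$ still fixes $v$: modulo $n_0$ by the relation just proved, and modulo $n_1$ by the uniqueness of the fixed point. Now $S=\{(c(k),ks)\ |\ k\in K\}$, and $s$ is a unit, so we may choose $\rho$ with $s=1$. Finally, $r^mS=S$ gives $r_1^m\in\ker c$.
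\end{proof}

As $m$ is square-free, Theorem~\ref{the:I} applies to these graphs unless $m\in\{3,6\}$. In the next two statements $X=\M(m,r,K,c)$ with $m\in\{3,6\}$, and $G$ is as in Example~\ref{ex:M}. Note that $n$ is prime to $6$.

\begin{lemma}\label{le:triple}
Suppose that $G$ has a block $\Xi$ consisting of three vertices from different layers, all adjacent to the same blocks. Then $r^2S$ is a translate of $S$.
\end{lemma}

\begin{proof}
Let $v\in\Xi$. The stabilizer $G_\Xi$ meets $C$ trivially, so it is abelian, and it contains $K$ with index $3$. The blocks adjacent to $\Xi$ form at most two $K$-orbits, so $G_\Xi$ fixes each of these orbits. Hence some $g\in G_\Xi\setminus K$ fixes a block containing a vertex $u_1^s$ with $s\in S$. As $G_\Xi$ is abelian, $g$ fixes all such blocks. The group $C$ is semiregular on the blocks, so $g$ centralizes every $\rho^{s-s'}$ with $s,s'\in S$, and therefore centralizes $C$. Since $g$ shifts the layers by $\pm2$, the result follows.
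\end{proof}

\begin{proposition}\label{pro:small}
If $X$ is arc-transitive and $r^2S$ is not a translate of $S$, then the parameters are exceptional.
\end{proposition}

\begin{proof}
If $\Aut X$ preserved the partition into layers, then some automorphism would reverse $\omega$. By Lemma~\ref{le:frat} it could be chosen to normalize $C$, contrary to Lemma~\ref{le:flip}(ii). So the partition is not preserved.

Let $L$ be the largest normal subgroup of $\Aut X$ fixing all layers, and put $A=N_{\Aut X}(L\cap C)$. By Lemma~\ref{le:frat}, $\Aut X=LA$ and $L\cap A$ is solvable. Thus $A$ contains $G$ and does not preserve the partition into layers. Moreover, every normal subgroup of $A$ that fixes all layers lies in $L$, and so is solvable.

\step{Claim 1:} $A$ has a normal quasisimple subgroup $T$ whose orbits meet exactly three layers.

By Lemma~\ref{le:fit}, $F(A)$ is cyclic and $O_p(A)\le C$ for each prime $p$ dividing $n$. By Lemma~\ref{le:triple}, $O_3(A)=1$. So $C$ centralizes $F(A)$. If $A$ had no components, then $C$ would be the odd part of $F(A)$, and the layers would be blocks. So let $M$ be the product of the $A$-conjugates of a component. It does not fix all layers. Being perfect, it preserves the bipartition when $m=6$. So each $M$-orbit $\Delta$ meets exactly three layers, and has odd length.

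Let $T$ be a factor of $M$ that moves $\Delta$, and let $T^*$ be the product of the other factors. As before, $T^*$ is intransitive on $\Delta$. The numbers of $T^*$-orbits, for the various $T$, are pairwise coprime because their product divides $|\Delta|$. Hence $G_\Delta$ normalizes each such $T$. Choose a partition $\PP$ of $\Delta$ into unions of $T^*$-orbits on which $MG_\Delta$ acts primitively, with more than one part. The socle of this action is $T/Z(T)$, and $C\cap G_\Delta$ has one or three orbits on $\PP$. So Proposition~\ref{pro:cfsg} applies.

By that proposition and the list of $2$-transitive groups \cite{Cam}, the only simple group that could occur here with two coprime degrees is $A_7$, with degrees $7$ and $15$. Degree $15$ is impossible, since the normalizer of a subgroup of order $5$ in $A_7$ is intransitive. So just one factor moves $\Delta$. No vertex is adjacent to all of $\Delta$, since its neighbors lie in two layers. Hence adjacent vertices are moved by the same factor, and $M=T$.

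\step{Claim 2:} The pair $(T,T_v)$ is $(A_7,\Sym(5))$, $(\PSL_2(7),D_8)$ or $(\PSL_2(19),A_5)$.

Let $v\in\delta\in\PP$, and extend $\PP$ to a $G$-invariant partition of $V(X)$. The group $C_\delta$ fixes every part, so it centralizes $T$. Put $d=|C_\delta|$. We use two observations.

First, adjacent parts have different stabilizers in $T$. Otherwise, by edge-transitivity and connectedness, all parts would have the same stabilizer.

Second, the $T$-orbit of an arc defines a regular bipartite graph between two $T$-orbits $\Delta$ and $\Delta'$ (two copies of $\Delta$ if they coincide). Some layer of $\Delta$ and some layer of $\Delta'$ span no edge. Let $h$ be the valency and $\theta$ the second singular value of this graph. The expander mixing lemma, applied to these two thirds, gives
\begin{equation}\label{eq:mix}
h\le2\theta .
\end{equation}
If the parts lie inside layers, the same holds for the graph induced on the parts.

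\step{Case 1:} $\delta$ lies in a layer.

Then $\delta$ is a $C_\delta$-orbit, $T_\delta/T_v$ is cyclic of order $d$, and Proposition~\ref{pro:cfsg}(ii) applies. Suppose that the action on the $a\ge15$ parts of $\Delta$ is $2$-transitive. Then so is that of $T$, and the graph induced on the parts is the incidence graph of a symmetric $(a,h,\lambda)$-design, with $h\ge2$ by the first observation. Here $\theta^2=h-\lambda$, so (\ref{eq:mix}) gives $h\le3$. This contradicts $h(h-1)=\lambda(a-1)$. In the three remaining cases $T_\delta$ has no nontrivial quotient of order prime to $6$, so $d=1$ and the claim holds.

\step{Case 2:} $\delta$ meets three layers.

Then Proposition~\ref{pro:cfsg}(i) applies. The group $T_\delta$ has a subgroup of index $3$, in which $T_v$ is normal with cyclic quotient of order $d$. Inspecting the point stabilizers of the listed groups, we find that $T/Z(T)$ is $\PSL_3(2)$, $\PSL_3(3)$, or $\PSL_e(q)$ with $q\equiv1\pmod3$. In the first two cases $d=1$, and the first gives the claim.

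In the third case each $T$-orbit can be identified with the set of nonzero vectors or covectors, taken modulo the subgroup $\Lambda$ of index $3d$ in $\mathbb F_q^*$. A vertex is not adjacent to a whole part, and adjacent parts have different stabilizers. So adjacency between $\Delta$ and $\Delta'$ says that the pairing of a vector and a covector (for $e=2$, a determinant) lies in a fixed coset of $\Lambda$. Then $h=q^{e-1}$. Two vertices of one part have no common neighbor, and two vertices of different parts have $q^{e-2}(q-1)/3d$ of them. It follows that $\theta^2=h$, and (\ref{eq:mix}) gives $e=2$, $q=4$ and $d=1$.

We are left with $\PSL_2(4)$ and $\PSL_3(3)$, where $|\delta|=3$ and $T_v$ is $\ZZ_2^2$ and $3^2{:}SD_{16}$, respectively. In both cases $T_v$ has the same orbits as $T_\delta$ on points and on hyperplanes. So the three vertices of $\delta$ are adjacent to the same parts, and Lemma~\ref{le:triple} gives a contradiction. This proves Claim 2.

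\medskip
Write $|vT|=3p$, where $p\in\{7,19\}$. Let $U=C_A(T)$, let $\hat X$ be the quotient of $X$ by $U$, and let $\hat G$ be the image of $G$ in $A/U\le\Aut T$. As $T_v$ is self-normalizing, a $U$-orbit meets a $T$-orbit in at most one vertex. A subgroup of order $p$ is self-centralizing in $\Aut T$, so $U$ contains the subgroup of index $p$ in $C$. It follows that $\hat X$ has $\hat m\in\{3,6\}$ layers of size $p$. Its valency is $2|\hat K|$, where $\hat K\ne1$ is the image of $K$ in $\ZZ_p^*$, and $\hat m|\hat K|$ divides $p-1$. In particular $p$ divides $n_1$, say $n_1=pn'$.

\step{Claim 3:} $\hat X$ and $T$ are as in Example~\ref{ex:exc}.

If $p=7$, then $\hat m=3$ and $|\hat K|=2$. The group $A_7$ preserves no quartic graph on the $21$ pairs, so $T=\PSL_2(7)$. Let $p=19$. The orbits of $T_v=A_5$ on the neighbors of $v$ have a common length, which is at least $5$. So $|\hat K|\ge3$. If $\hat m=3$, then $A/U=T$, because $A_5$ is self-normalizing in $\PGL_2(19)$. Hence $\hat G=19{:}9$ and $|\hat K|=3$. If $\hat m=6$, then $|\hat K|=3$ and $A/U=\PGL_2(19)$. The stabilizers in $T$ of two adjacent vertices are then nonconjugate subgroups $A_5$ meeting in $D_{10}$. This is impossible, as $T$ has two classes of subgroups $D_{10}$, one contained in each class of subgroups $A_5$. This proves Claim 3.

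\medskip
The orbit $vT$ meets each of $V_0,V_2,V_4$ in a coset of the subgroup of order $p$, and it is invariant under every $\mu_k$. From the action of $\mu_k$ on $V_2$ we get $r_0=-1$, and we see that the superscripts of the vertices of $vT$ are divisible by $n'$. Let $y\in\ZZ_{n_0}$ be their first coordinate in $V_2$. Then $\sigma^2\rho^{(y,0)}$ stabilizes $vT$, and its cube shows that $3y=0$. So $y=0$, and $T$ preserves all superscripts modulo $n/p$.

By Claim 3, $T_v$ maps $u_1^{(0,1)}$ to a neighbor $u_{-1}^{-r^{-1}(c(k),k)}$ of $v$. Hence $s=r_1k^{-1}$ satisfies $s\equiv-1\pmod{n'}$. If $p=19$, then $s$ has order $9$ modulo $p$. If $p=7$, then the two edges lie in the same $T$-orbit, so $s$ is a square modulo $7$. As $s\notin\hat K$, it has order $3$. Thus the parameters are exceptional.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{the:sf}:}
By (\ref{eq:transl}), Theorem~\ref{the:I}, Lemma~\ref{le:flip}(i), Proposition~\ref{pro:small} and Example~\ref{ex:exc}, the graph $\M(m,r,K,c)$ is half-arc-transitive if and only if its parameters are as in (ii). Now (i) implies (ii) by Proposition~\ref{pro:form}, applied to the twin-free quotient of $X$. Conversely, a graph as in (ii) is half-arc-transitive, and the solvable group $\ZZ_b\wr G$ is transitive on its vertices and edges. \hfill$\Qed$

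\begin{corollary}
A square-free number $N$ is the order of a half-arc-transitive graph with a solvable vertex- and edge-transitive group if and only if $N\notin\{21,42\}$ and $N$ has odd prime divisors $\ell$ and $p$ with $p\equiv1\pmod\ell$.
\end{corollary}

\begin{proof}
In Theorem~\ref{the:sf}(ii), the order of $r_0$ or of $r_1K$ divides $m$ and exceeds $2$. So it has an odd prime factor $\ell$, which divides $p-1$ for some prime $p$ dividing $n$. For $N\in\{21,42\}$ this forces $n=7$, $K=\{\pm1\}$ and $m\in\{3,6\}$, and these parameters are exceptional. Conversely, take $n=n_1=p$, $K=\{\pm1\}$, $r$ of order $\ell$ and $m=N/p$. The parameters are exceptional only if $p=7$ and $m\in\{3,6\}$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Theorem~\ref{the:I} leaves open the even values of $n$, and the values $m\in\{3,4,6,8\}$. Proposition~\ref{pro:small} settles $m\in\{3,6\}$ only for the graphs of Example~\ref{ex:M}, and Example~\ref{ex:exc} shows that the criterion does fail for these two values. We do not know whether it fails for $m=4$ or $m=8$.

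Theorem~\ref{the:sf} assumes a solvable group. By Lemma~\ref{le:fit}, if a half-arc-transitive graph of square-free order is not in our list, then the automorphism group of its twin-free quotient has a component. We have not classified these graphs.

Finally, the proof of Lemma~\ref{le:flow} uses only that an abelian group acts regularly on each layer and that consecutive layers induce connected graphs. It may therefore be useful for half-arc-transitive graphs that are not metacirculants.

\begin{thebibliography}{99}\small

\bibitem{AP82} B. Alspach and T. D. Parsons, A construction for vertex-transitive graphs, {\em Canad. J. Math.} {\bf 34} (1982), 307--318.

\bibitem{AX94} B. Alspach and M. Y. Xu, $\frac12$-transitive graphs of order $3p$, {\em J. Algebraic Combin.} {\bf 3} (1994), 347--355.

\bibitem{Asch} M. Aschbacher, {\em Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.

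\bibitem{B70} I. Z. Bouwer, Vertex and edge transitive, but not 1-transitive, graphs, {\em Canad. Math. Bull.} {\bf 13} (1970), 231--237.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, {\em Distance-Regular Graphs}, Springer, 1989.

\bibitem{Cam} P. J. Cameron, Finite permutation groups and finite simple groups, {\em Bull. London Math. Soc.} {\bf 13} (1981), 1--22.

\bibitem{Jones} G. A. Jones, Cyclic regular subgroups of primitive permutation groups, {\em J. Group Theory} {\bf 5} (2002), 403--407.

\bibitem{Kov} I. Kov\'acs, Classifying arc-transitive circulants, {\em J. Algebraic Combin.} {\bf 20} (2004), 353--358.

\bibitem{Li05} C. H. Li, Permutation groups with a cyclic regular subgroup and arc transitive circulants, {\em J. Algebraic Combin.} {\bf 21} (2005), 131--136.

\bibitem{LLW} C. H. Li, Z. P. Lu and G. X. Wang, On edge-transitive graphs of square-free order, {\em Electron. J. Combin.} {\bf 22}(3) (2015), P3.25.

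\bibitem{LLW4} C. H. Li, Z. P. Lu and G. X. Wang, The vertex-transitive and edge-transitive tetravalent graphs of square-free order, {\em J. Algebraic Combin.} {\bf 42} (2015), 25--50.

\bibitem{LPSW} C. H. Li, J. Pan, S. J. Song and D. J. Wang, A characterization of a family of edge-transitive metacirculant graphs, {\em J. Combin. Theory Ser. B} {\bf 107} (2014), 12--25.

\bibitem{LPX} C. H. Li, J. Pan and B. Xia, Finite quasiprimitive permutation groups with a metacyclic transitive subgroup, arXiv:1902.05719.

\bibitem{LiS01} C. H. Li and H. S. Sim, On half-transitive metacirculant graphs of prime-power order, {\em J. Combin. Theory Ser. B} {\bf 81} (2001), 45--57.

\bibitem{LX} C. H. Li and B. Xia, Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups, arXiv:1408.0350.

\bibitem{DM98} D. Maru\v si\v c, Half-transitive group actions on finite graphs of valency 4, {\em J. Combin. Theory Ser. B} {\bf 73} (1998), 41--76.

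\bibitem{MS08} D. Maru\v si\v c and P. \v Sparl, On quartic half-arc-transitive metacirculants, {\em J. Algebraic Combin.} {\bf 28} (2008), 365--395.

\bibitem{Song} S. J. Song, A classification of tetravalent edge-transitive metacirculants of odd order, arXiv:1603.08400.

\bibitem{Sp08} P. \v Sparl, A classification of tightly attached half-arc-transitive graphs of valency 4, {\em J. Combin. Theory Ser. B} {\bf 98} (2008), 1076--1108.

\bibitem{Wa94} R. J. Wang, Half-transitive graphs of order a product of two distinct primes, {\em Comm. Algebra} {\bf 22} (1994), 915--927.

\bibitem{Wil} S. Wilson, Semi-transitive graphs, {\em J. Graph Theory} {\bf 45} (2004), 1--27.

\end{thebibliography}

\end{document}
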